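\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cz}{\check z}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Stuffed maps and topological recursion\\[2pt] on the whole domain of convergence}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

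\noindent\textsf{Borot proved that the generating series of stuffed maps obey the topological recursion, with an additional holomorphic term, when the weights are tame. We remove this hypothesis. For arbitrary complex weights, the residue formula holds in a given topology as soon as the series it computes converge absolutely. This covers points on the boundary of the domain of convergence at which there is no meromorphic continuation through the ramification points. The residue is then read from an asymptotic expansion, whose existence is part of the result. For non-negative weights satisfying a parity condition, we characterize the interior of the domain in terms of discs and elementary cells. For finitely many such weights, we find the order of growth at the boundary in every stable topology. Exactly three behaviours occur.}

\section{Introduction}

\subsection{Problem and main results}

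Let $\hbar=t/N$, and consider the formal measure on $N\times N$ hermitian matrices
\begin{equation}\label{measure}
\dd M\,\exp\Big(-\frac{\Tr M^2}{2\hbar}+\sum_{h\ge0,\ d\ge1}\frac{\hbar^{2h-2+d}}{d!}\sum_{m_1,\dots,m_d\ge1}t^h_{m_1,\dots,m_d}\prod_{i=1}^d\frac{\Tr M^{m_i}}{m_i}\Big).
\end{equation}
The coefficients $W_n^g$ in the large $N$ expansion of its correlators count stuffed maps, which are surfaces glued from $2$-cells of arbitrary topology. Borot \cite{Bor} showed that, after a change of variable $x=z+S+R/z$, they define forms $\omega_n^g$ such that
\begin{equation}\label{TR}
\omega_n^g(z_1,z_I)=\Phi_n^g(z_1;z_I)+\Res_{z\to\pm\gamma}K(z_1,z)\Big[\omega_{n+1}^{g-1}(z,\cz,z_I)+\sideset{}{'}\sum_{f,\,J\subseteq I}\omega^f_{|J|+1}(z,z_J)\,\omega^{g-f}_{n-|J|}(\cz,z_{I\setminus J})\Big].
\end{equation}
Here $\gamma=\sqrt R$, $\cz=R/z$ and $I=\{2,\dots,n\}$, and the prime excludes $\omega_1^0$. The kernel $K$ is that of \cite{EO}, and $\Phi_n^g$ accounts for the cells of negative Euler characteristic.

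His theorem assumes that the weights are \emph{tame} \cite[Definition 4.1]{Bor}. This asks for off-criticality, and for the holomorphy near the cut of infinitely many series built from the cells and from the unknown correlators of all topologies. We show that no such assumption is needed. Say that $W_n^g$ \emph{converges} if the sum over stuffed maps of topology $(g,n)$ converges absolutely for every choice of perimeters.

\begin{theorem}\label{intro}
Let $t\ne0$ and the $t^h_{m_1,\dots,m_d}$ be complex numbers, and let $2g-2+n>0$. If $W_n^g$ converges, then \eqref{TR} holds in topology $(g,n)$.
\end{theorem}

The precise statement is Theorem~\ref{main}. The hypothesis only says that the left-hand side of \eqref{TR} is defined. If $|t|$ is less than the radius of convergence, the forms continue meromorphically and the residues are the usual ones. On the boundary the continuation can fail even though every $W_n^g$ converges (\S\ref{S54}). The residue is then the coefficient of the simple pole in an expansion along the circle $|z|=|\gamma|$.

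We next describe the domain, for non-negative weights satisfying a parity condition. Two numbers $\mu$ and $\lambda$, computed from discs, measure the distance to criticality. Theorem~\ref{domain} shows that $t$ is less than the radius of convergence if and only if $\mu>0$, $\lambda>0$, and the generating series of the cells converge with a margin. In particular the radius does not depend on $n$. For finitely many weights, Theorem~\ref{growth} shows that the coefficients of $W_n^g$ have the exact order
\[
\lambda^{-n}\,\mu^{-(2g-2+n)}\,(\lambda^{-1}+\mu^{-1})^{3g-3+n}\ \asymp\ (t_c-t)^{-n-\varsigma(g-1)},\qquad \varsigma\in\{\tfrac52,\tfrac32,\tfrac53\},
\]
as $t$ increases to the radius $t_c$. We do not compute the constants in this estimate.

\subsection{Motivations and earlier work}

The recursion \eqref{TR} extends the results for usual maps \cite{Eyn} and for maps with loops \cite{BEO}. Borot and Shadrin \cite{BS} developed it into the blobbed topological recursion. We borrow from them the splitting of each variable into a polar and a holomorphic part.

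The closest work is that of Borot, Giacchetto and Merkens \cite{BGMe}. They prove bijectively a recursion for stuffed maps which holds for formal series, with no analytic assumption. To deduce the residue formula they assume that the weights are analytically good, and they point out that the phase diagram of stuffed maps is very difficult to describe. Our Proposition~\ref{formal} is a counterpart of their formal recursion in the variable $z$, and the existence of such a recursion is not new. What we add is the passage to \eqref{TR} under convergence alone, and the results of Section~\ref{S6}.

For usual maps, the coefficients of $\omega_n^g$ in the variable $z$ are quasi-polynomial, by Norbury and Scott \cite{NS}. They count maps with tight boundaries, by Bouttier, Guitter and Miermont \cite{BGMi}. These facts suggested the positivity on which our proof rests.

The three values of $\varsigma$ correspond to the string susceptibilities $-\frac12$, $\frac12$ and $\frac13$. Das, Dhar, Sengupta and Wadia \cite{DDSW} found them in a quartic double-trace model, and Klebanov and Hashimoto \cite{KH} studied the double scaling limit at a physical level of rigour. Combinatorial treatments in genus $0$ include \cite{Bon,FS,DG}. The value $\frac52$ for usual maps of any genus goes back to \cite{BC}.

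\subsection{Outline}

Section~\ref{S2} fixes notation and Section~\ref{S3} treats discs and cylinders. Section~\ref{S4} turns the Schwinger--Dyson equations into a recursion with non-negative terms. Convergence of $W_n^g$ therefore forces convergence of each term. In Section~\ref{S5} we show that this provides enough regularity to take the residue. Section~\ref{S6} studies the domain of convergence.

\section{The formal model}\label{S2}

\subsection{Definition and notations}

The weights $\bt=(t^h_{m_1,\dots,m_d})$ are symmetric in the $m_i$. The cumulants of \eqref{measure} define
\[
\Big\langle\prod_{i=1}^n\Tr M^{\ell_i}\Big\rangle_c=\sum_{g\ge0}\hbar^{2g-2+n}G^g_{\ell_1,\dots,\ell_n},\qquad W_n^g=\sum_{\ell_i\ge0}\frac{G^g_{\ell_1,\dots,\ell_n}}{x_1^{\ell_1+1}\cdots x_n^{\ell_n+1}}.
\]
By Wick's theorem, $G^g_{\ell_1,\dots,\ell_n}\in\mathbb Q_{\ge0}[t][[\bt]]$ counts stuffed maps of genus $g$ with $n$ rooted boundaries of perimeters $\ell_i$ \cite[Section 2]{Bor}. A vertex has weight $t$, and a cell of genus $h$ with perimeters $m_1,\dots,m_d$ has weight $t^h_{m_1,\dots,m_d}$. We have $G^0_0=t$, and every other $G$ with a zero perimeter vanishes. We write $G_\ell=G^0_\ell$. The topology $(g,n)$ is \emph{stable} if $2g-2+n>0$.

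Formal computations take place over $\mathbb A=\mathbb Q[t^{\pm1/2}][[\bt]]$. A property holds \emph{order by order} if it holds for the coefficient of each monomial in $\bt$. We write $F\succeq0$ if $F\in\mathbb Q_{\ge0}[t][[\bt]]$. Given complex weights, $F^+\in[0,\infty]$ denotes the value of such an $F$ at $(|t|,|\bt|)$, and $F$ converges if $F^+<\infty$. The map $F\mapsto F^+$ respects the order, products and arbitrary sums.

\subsection{Schwinger--Dyson equations}

For a list $L=(\ell_2,\dots,\ell_n)$, put
\begin{equation}\label{U}
U^g_{m;L}=\sum_{h,d}\frac1{(d-1)!}\sum_{m_2,\dots,m_d\ge1}\frac{t^h_{m,m_2,\dots,m_d}}{m_2\cdots m_d}\sum\ \prod_iG^{f_i}_{m_{K_i},L_i}.
\end{equation}
The last sum runs over partitions of $\{2,\dots,d\}$ into non-empty blocks $K_i$, distributions of $L$ into possibly empty lists $L_i$, and genera with $h+\sum_i(f_i+|K_i|-1)=g$. It describes a cell with one free boundary, whose other boundaries are glued to stuffed maps. We call these maps the \emph{factors}. Integration by parts against $M^{\ell-1}$, or removal of the root edge \cite[\S4.1]{Bor}, gives for $\ell\ge1$
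\begin{align}\label{SD}
G^g_{\ell,L}={}&\sum_{p+q=\ell-2}\Big(G^{g-1}_{p,q,L}+\sum_{f,\,L'\subseteq L}G^f_{p,L'}G^{g-f}_{q,L\setminus L'}\Big)+\sum_{j\in I}\ell_j\,G^g_{\ell+\ell_j-2,L\setminus\ell_j}\notag\\
&+\sum_{m\ge1}\Big(U^{g-1}_{m;\ell+m-2,L}+\sum_{f,\,L'\subseteq L}G^f_{\ell+m-2,L'}\,U^{g-f}_{m;L\setminus L'}\Big).
\end{align}
Say that $(f,n')$ is \emph{below} $(g,n)$ if $f\le g$ and $f+n'\le g+n$.

\begin{lemma}\label{descent}
If $W_n^g$ converges, so does $W_{n'}^f$ for every $(f,n')$ below $(g,n)$.
\end{lemma}
\proof By \eqref{SD}, $G^{g-1}_{p,q,L}\preceq G^g_{p+q+2,L}$ and $G^g_{\ell,L}\preceq G^g_{\ell+1,1,L}$. Iterate. \qed

Let $U_n^g(x;x_I)=\sum U^g_{m;L}\,x^{m-1}\prod_{j\in I}x_j^{-\ell_j-1}$. Put $\widetilde W_n^g=W_n^g+U_n^g$, with the extra term $-x$ in topology $(0,1)$ and the extra term $\sum_\ell\ell x^{\ell-1}x_2^{-\ell-1}$ in topology $(0,2)$. Let $\mathbb P$ be the ring of series which are, order by order, polynomials in $x$. Then \eqref{SD} says that, coefficientwise in $x_I$,
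\begin{equation}\label{SD2}
W^{g-1}_{n+1}(x,x,x_I)+U^{g-1}_{n+1}(x;x,x_I)+\sum_{f,\,J\subseteq I}W^f_{|J|+1}(x,x_J)\,\widetilde W^{g-f}_{n-|J|}(x,x_{I\setminus J})\in\mathbb P.
\end{equation}

In a term of \eqref{U}, let $d'$ be the number of boundaries of the cell which are not glued to a disc, including the free one. If the other factors have topologies $(f_i,n_i)$, then
\begin{equation}\label{euler}
2g-2+n=(2h-2+d')+\sum_i(2f_i-2+n_i).
\end{equation}
The terms with $(h,d')=(0,1)$ make up the effective face weight $\tau_m:=U^0_{m;\emptyset}$. For $(g,n)\neq(0,1)$ we isolate those with $(h,d')=(0,2)$:
\begin{equation}\label{V}
U^g_{m;L}=\sum_{m'}\frac{\tau_{m,m'}}{m'}\,G^g_{m',L}+V^g_{m;L},\qquad \tau_{m,m'}=\sum_{d\ge2}\sum_{m_3,\dots,m_d}\frac{t^0_{m,m',m_3,\dots,m_d}}{(d-2)!}\prod_{i=3}^d\frac{G_{m_i}}{m_i}.
\end{equation}
The remainder $V$ vanishes in topology $(0,2)$. By \eqref{euler}, its factors have a smaller value of $2g-2+n$.

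\section{Disc and cylinder generating series}\label{S3}

\subsection{The disc}

Let $U(x)=\sum_m\tau_mx^{m-1}$. Iteration shows that the equations
\begin{equation}\label{RS}
S=u_0,\qquad R=t+Ru_1,\qquad\text{where }u_k=[z^k]\,U(z+S+R/z),
\end{equation}
have a unique solution, and that $R,S,u_k\succeq0$. We set
\[
x=z+S+\cz,\qquad\cz=R/z,\qquad\delta=z-\cz,\qquad\gamma=\sqrt R,\qquad\zeta=z/\gamma,\qquad\xi_{m,k}=[z^k]\,x^m\succeq0.
\]
The ring $\mathbb P$ consists of the series which are, order by order, Laurent polynomials in $z$ invariant under $z\mapsto\cz$. The anti-invariant ones form $\delta\mathbb P$. For a Laurent series $F=\sum F_jz^j$ at $\infty$, the projection along $\mathbb P$ onto $z^{-1}\mathbb A[[z^{-1}]]$ is
\[
[F]_-=\sum_{k\ge1}(F_{-k}-R^kF_k)\,z^{-k}.
\]

The next lemma is the classical solution for planar maps, with face weights $\tau_m$.

\begin{lemma}\label{disc}
We have $W_1^0=y(z):=\cz-\sum_{k\ge1}u_k\cz^k$ and $\widetilde W_1^0=-y(\cz)$. Moreover
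\[
y(\cz)-y(z)=\delta\,(1-P(z)),\qquad P(z)=\sum_{k\ge1}u_k\,\frac{z^k-\cz^k}{z-\cz}.
\]
\end{lemma}
\proof By \eqref{RS}, $y(z)+y(\cz)=x-U(x)$ and $y=t/z+O(z^{-2})$. Hence $y\,(y+U-x)=-y(z)y(\cz)\in\mathbb P$, which is \eqref{SD2} for discs. For given $\tau_m$, that equation has only one solution $t/x+O(x^{-2})$, by induction on the degree in $\bt$ and then on $\ell$. The last formula is immediate. \qed

We put $H=\sum_{j\ge0}P^j=\sum_{i\in\mathbb Z}H_iz^i\in\mathbb P$. Then $H_i\succeq0$, $H_0\succeq1$ and $H_{-i}=R^iH_i$.

\subsection{The linear equation and the cylinder}

For $(g,n)\ne(0,1)$, define $w_n^g$ by $W_n^g\prod\dd x_i=w_n^g\prod\dd z_i/z_i$. Let $w^g_\bk$ be the coefficient of $\prod z_i^{-k_i}$, where $k_i\ge1$. Taking residues at $\infty$ gives
\begin{equation}\label{basis}
G^g_{\ell_1,\dots,\ell_n}=\sum_{k_i\le\ell_i}w^g_\bk\prod_i\xi_{\ell_i,k_i},\qquad\xi_{\ell,\ell}=1.
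\end{equation}
We make this triangular change of basis in the spectator variables $z_I$ of all equations. We then fix their exponents $\bk_I$ and drop them from the notation, writing $w(z)$, $U_m$ and $V_m$.

Since $mx^{m-1}\delta=\sum_{k\ge1}k\,\xi_{m,k}(z^k-\cz^k)$, we have $\delta\widetilde W_n^g=\pp(z)+\hh(\cz)$, where
\begin{equation}\label{h}
\hh(z)=\sum_{k\ge1}\hh_k\cz^k,\qquad\hh_k=k\sum_m\frac{\xi_{m,k}}{m}\,U_m,\qquad\pp=w-\hh=\sum_{k\ge1}\pp_kz^{-k}.
\end{equation}
In topology $(0,2)$ one must add $k\mathbf 1_{k=k_2}$ to $\hh_k$. The two terms of \eqref{SD2} containing a disc add up to
\[
-(1-P)\,\pp+\delta^{-1}\big(y(z)\hh(\cz)-y(\cz)\hh(z)\big),
\]
and the second summand lies in $\mathbb P$. Let $\delta^{-2}E_0$ be the sum of the other terms of \eqref{SD2}. Then
\begin{equation}\label{p}
\pp=[H\delta^{-2}E_0]_-.
\end{equation}

Introduce the matrices
\[
\mathsf D=\mathrm{diag}(kR^k),\qquad Q_{k,l}=\sum_{m,m'}\frac{\tau_{m,m'}}{mm'}\,\xi_{m,k}\,\xi_{m',l},\qquad c_{k,l}=kl\,(Q+Q\mathsf DQ+\cdots)_{k,l}\succeq0.
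\]
For cylinders $E_0=0$, so $w=\hh$. By \eqref{V} this reads $w_2^0=\mathsf D+\mathsf DQw_2^0$, that is
\begin{equation}\label{cyl}
w^0_{k,l}=kR^k\mathbf 1_{k=l}+R^{k+l}c_{k,l}.
\end{equation}
In a stable topology, \eqref{V} and \eqref{h} give $(1-\mathsf DQ)w=\pp+\big(kR^k\sum_m\xi_{m,k}V_m/m\big)_k$. Inverting,
\begin{equation}\label{linear}
w_{k_1}=\Phi_{k_1}+\sum_{k\ge1}\beta_{k_1,k}\,\pp_k,\qquad\beta_{k_1,k}=\mathbf 1_{k_1=k}+\frac{R^{k_1}c_{k_1,k}}k,\qquad\Phi_{k_1}=\sum_{k,m}w^0_{k_1,k}\,\xi_{m,k}\,\frac{V_m}m.
\end{equation}

The forms in \eqref{TR} are $\omega_1^0=y\,\dd x$, $\omega_2^0=\big(W_2^0+(x_1-x_2)^{-2}\big)\dd x_1\dd x_2$, and $\omega_n^g=W_n^g\prod\dd x_i$ in stable topologies. We write $\omega_n^g=\varpi_n^g\prod\dd z_i/z_i$. Thus $\varpi=w$ in stable topologies, and
\[
\varpi_2^0(z_1,z_2)=\frac{z_1z_2}{(z_1-z_2)^2}+c(z_1,z_2),\qquad c(z_1,z_2)=\sum_{k,l}c_{k,l}\,\cz_1^k\cz_2^l.
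\]
When $z_2$ is a spectator, the first term is expanded as $\sum_kkz_1^kz_2^{-k}$.

\section{Schwinger--Dyson equations without subtraction}\label{S4}

\subsection{Polar and holomorphic parts}

Let $\mathcal V_e$ be the span of
\[
\varepsilon_a^+=(\zeta-\zeta^{-1})^{-2a},\qquad\varepsilon_a^-=(\zeta+\zeta^{-1})(\zeta-\zeta^{-1})^{-2a},\qquad1\le a\le e.
\]
It consists of the rational functions invariant under $\zeta\mapsto1/\zeta$ which vanish at $\infty$ and have poles only at $\pm1$, of order at most $2e$. An element of $\mathcal V_e$ is determined by its first $2e$ coefficients at $\infty$. For $s\ge1$, the coefficient of $\zeta^{-s}$ in $\varepsilon_a^+$ is a polynomial of degree exactly $2a-1$ on even $s$, and vanishes on odd $s$. The same holds for $\varepsilon_a^-$ with the parities exchanged.

Call a sequence \emph{quasi-polynomial} if it is polynomial on each parity class. On sums of a quasi-polynomial and a finitely supported sequence, let $\mathcal P$ and $\mathcal H$ be the projectors onto the two summands. We write $\mathcal P_j,\mathcal H_j$ for their action, order by order, on the coefficients of a series in $\zeta_j^{-1}$.

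For $k\ge1$ and $j\in\mathbb Z$, define
\[
\kappa(k,j)=\min\Big(k,\frac{k+j}2\Big)\ \text{ if $k+j$ is even and positive},\qquad\kappa(k,j)=0\ \text{ otherwise}.
\]
Put $\langle F\rangle_k=[\zeta^{-k}]F-[\zeta^k]F$, the expansion being taken at $\infty$. This is the coefficient of $\zeta^{-k}$ in $[F]_-$. From $(\zeta-\zeta^{-1})^{-2}=\sum_{a\ge1}a\zeta^{-2a}$ we get
\begin{equation}\label{kappa}
\big\langle\zeta^j(\zeta-\zeta^{-1})^{-2}\big\rangle_k=\kappa(k,j).
\end{equation}
If $F$ is rational with poles in $\{0,\pm1,\infty\}$, moving the contour to $0$ and $\infty$ gives
\begin{equation}\label{resid}
\sum_\pm\Res_{\zeta\to\pm1}(\zeta^k-\zeta^{-k})F(\zeta)\frac{\dd\zeta}\zeta=\langle F(\zeta)\rangle_k+\langle F(1/\zeta)\rangle_k.
\end{equation}

\subsection{The recursion on coefficients}

For stable $(g,n)$, let
\[
E(z)=\varpi^{g-1}_{n+1}(z,\cz,z_I)+\sideset{}{'}\sum_{f,\,J\subseteq I}\varpi^f_{|J|+1}(z,z_J)\,\varpi^{g-f}_{n-|J|}(\cz,z_{I\setminus J}).
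\]
The substitution of $\cz$ makes sense by part (a) below, applied to lower topologies.

\begin{proposition}\label{formal}
For each stable $(g,n)$ there is an integer $e$ with the following properties.

(a) $\pp\in\mathcal V_e$. Hence $w_n^g$ is, order by order, rational in the $\zeta_j$, and $\pp=\mathcal P_1w$, $\hh=\mathcal H_1w$.

(b) For every partition $A\sqcup B=\{1,\dots,n\}$,
\[
\prod_{j\in A}\mathcal P_j\prod_{j\in B}\mathcal H_j\ w_n^g=\sum_\bk w^B_\bk\prod_{j\in A}z_j^{-k_j}\prod_{j\in B}\cz_j^{k_j},\qquad w_\bk^B\succeq0.
\]
As a function of $k_j$ with $j\in B$, $w_\bk^B$ has the form $k_j\sum_m\xi_{m,k_j}a_m$ with $a_m\succeq0$.

(c) $E=\sum_{q\in\mathbb Z}r_q(z)z^q$, where $r_q=\sum_{s\ge0}r_{q,s}z^{-s}\in\mathbb A\oplus\mathcal V_e$, $r_{q,s}\succeq0$ and $r_{-q}=R^qr_q$. Moreover
\begin{equation}\label{rec}
\pp_k=\sum_{i,q\in\mathbb Z}\ \sum_{s\ge0}\gamma^{k+i+q-s-2}\,\kappa(k,i+q-s)\,H_i\,r_{q,s}.
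\end{equation}
\end{proposition}

Only non-negative integer powers of $R$ occur in \eqref{rec}. So every term of \eqref{linear} and \eqref{rec} is $\succeq0$.

\medskip
\proof We use induction on $2g-2+n$.

\emph{Step 1: $E-E_0\in\delta^2\mathbb P$.} In a lower stable topology $\pp$ is invariant, so $\varpi(\cz)=\pp(z)+\hh(\cz)=\delta\widetilde W$. Therefore the terms of $E$ and $E_0$ without cylinders coincide. For $(g,n)=(1,1)$, both $E$ and $E_0$ equal $R\delta^{-2}+c(z,\cz)$, by \eqref{cyl}.

Consider now a cylinder with spectator exponent $k$. In passing from $E_0$ to $E$, the pair $(\hh(z),\hh(\cz))$ is replaced by $(\hh(z)+a,\hh(\cz)-a)$, where $a=k(z^k-\cz^k)$. If $(F(z),F(\cz))$ is the pair it multiplies, the change is $a\,(F(\cz)-F(z))$. Both factors lie in $\delta\mathbb P$. For $(g,n)=(0,3)$ we do this twice. Thus \eqref{p} becomes $\pp=[H\delta^{-2}E]_-$.

\emph{Step 2: (a).} Order by order, $H\delta^{-2}E$ is an invariant rational function of $\zeta$ with poles in $\{0,\pm1,\infty\}$. The order of the poles at $\pm1$ is bounded in terms of $(g,n)$. So $H\delta^{-2}E\in\mathcal V_e\oplus\mathbb P$ for some $e$, and $\pp\in\mathcal V_e$. In a given order, $\hh_k$ vanishes when $k$ exceeds all perimeters occurring in the monomial. By symmetry, $w_n^g$ then lies in a tensor power of a finite-dimensional space of rational functions. In particular the projectors in different variables commute.

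\emph{Step 3: (c).} Decompose the stable factors of $E$ by (b). Each of the two arguments $z,\cz$ is then carried either by an element of some $\mathcal V_{e'}$, which is invariant, or by a monomial. Collecting the monomials defines $r_q$. For $(g,n)=(1,1)$ we include $R\delta^{-2}$ in $r_0$. Positivity follows from (b), and exchanging the two arguments gives $r_{-q}=R^qr_q$. Formula \eqref{rec} is now \eqref{kappa} applied termwise.

\emph{Step 4: (b) for $B=\emptyset$.} Write $E=E'+E''$. Here $E''$ collects the terms in which some spectator is carried by $c$, or by the $\mathcal H$-part of a stable factor. Both $E'$ and $E''$ are invariant and have coefficients $\succeq0$. By \eqref{resid}, their contributions to $\pp$ are residues at $\zeta=\pm1$, which can be taken term by term.

Each term of $E''$ gives a sequence which is finitely supported in some $k_j$, so it is killed by $\mathcal P_j$. In $E'$, the exponent $k_j$ enters through a quasi-polynomial or through $k_j\zeta^{\pm k_j}$. In both cases the residue is quasi-polynomial for all $k_j\ge1$. Hence $\prod_j\mathcal P_j\,w=[H\delta^{-2}E']_-$, whose coefficients are $\succeq0$ by \eqref{kappa}.

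\emph{Step 5: (b) for $B\ne\emptyset$.} By symmetry assume $1\in B$. In view of \eqref{h}, it suffices to apply the other projectors to $U_m$ and to check positivity. Each spectator $z_j$ belongs to one factor of \eqref{U}. If this factor is a cylinder, \eqref{basis} and \eqref{cyl} express it as a combination of the $\cz_j^k$ with coefficients $\succeq0$, finite order by order. If it is stable, it either has a lower topology, or it is $w_n^g$ multiplied by a cell weight. An induction on the degree in $\bt$ concludes. \qed

\section{Solution by the topological recursion}\label{S5}

\subsection{Main result}

The kernel and the initial condition in \eqref{TR} are
\[
K(z_1,z)=\frac12\,\frac{\int_{\cz}^z\omega_2^0(z_1,\cdot)}{\omega_1^0(z)-\omega_1^0(\cz)},\qquad\Phi_n^g(z_1;z_I)=\sum_{m\ge1}\frac{V_m(z_I)}m\,\frac1{2\ii\pi}\oint\omega_2^0(z_1,z)\,x(z)^m.
\]
Here $V_m(z_I)$ is the form in the spectator variables with coefficients $V_m$, and the contour separates $z_1$ from the circle $\mathbb U=\{|z|=|\gamma|\}$. The coefficients of $\Phi_n^g$ are the $\Phi_{k_1}$ of \eqref{linear}. The sign of $K$ is that of \cite{BS}. This sign and the constant in $\Phi_n^g$ differ from those printed in \cite[\S5.1]{Bor}; they are fixed by the proof below.

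\begin{definition}\label{defres}
Let $\phi$ be a function on $\mathbb U\setminus\{\pm\gamma\}$. Suppose that
\[
\phi(\gamma e^v)+\phi(-\gamma e^v)=\sum_{a=1}^D\phi_a\,v^{-a}+o(1/v)
\]
as $v\to0$ along the imaginary axis. Then we set $\Res_{z\to\pm\gamma}\phi(z)\,\dd z/z=\phi_1$.
\end{definition}

If $\phi$ is meromorphic near $\pm\gamma$, this is the sum of the two usual residues.

\begin{theorem}\label{main}
Let $t\neq0$ and $\bt$ be complex, let $(g,n)$ be stable, and assume that $W_n^g$ converges.

(i) The series $R$ and $S$ converge, and $R\ne0$. For all topologies below $(g,n)$, the forms $\omega_{n'}^f$ are holomorphic for $|\gamma|<|z_j|<\infty$, apart from the diagonal pole of $\omega_2^0$.

(ii) Expand \eqref{TR} at $z_1,z_I\to\infty$. In each coefficient, the series defining $\Phi_n^g$ converges absolutely, and all the ingredients of the integrand extend continuously to $\mathbb U\setminus\{\pm\gamma\}$. The residue exists in the sense of Definition~\ref{defres}, and \eqref{TR} holds.

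(iii) Assume that $W_n^g$ also converges for some vertex weight $t'>|t|$. Then the forms in (i) continue meromorphically to $|z_j|>|\gamma|-\epsilon$ for some $\epsilon>0$, with new poles only at $z_j=\pm\gamma$. Equation \eqref{TR} holds with the usual residues.
\end{theorem}

\subsection{Analytical properties}

We write $\gamma^+=(R^+)^{1/2}$, so that $|\gamma|\le\gamma^+$. We will use an elementary fact, which follows from the unimodality of binomial coefficients. For $S,\gamma\ge0$,
\begin{equation}\label{mono}
\gamma^k\xi_{m,k}=[\zeta^k](S+\gamma\zeta+\gamma/\zeta)^m\quad\text{is non-increasing along each parity class of }k\ge0.
\end{equation}

\begin{lemma}\label{holo}
Let $(g,n)\ne(0,1)$, and assume that $W_n^g$ converges. Then $R,S$ converge and $R\ne0$. The series $y$ and $c$ converge for $|\cz_j|<\gamma^+$. For stable topologies below $(g,n)$, each part in Proposition~\ref{formal}(b) is a finite sum of products of elements of $\mathcal V_e$ in the variables $z_A$ with power series convergent for $|\cz_j|<\gamma^+$, $j\in B$.
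\end{lemma}
\proof The topology $(0,2)$ is below $(g,n)$. By \eqref{basis} and \eqref{cyl}, $R\preceq G^0_{1,1}$ and $2tS\preceq G^0_{2,1}$. Then \eqref{RS} gives $u_1^+<1$ and $R=t/(1-u_1)\neq0$.

Since $w^f_\bk\preceq G^f_\bk$, all the $w_\bk^B$ and $c_{k,l}$ converge. By Proposition~\ref{formal}(b) and \eqref{mono}, we can compare each $k_j$, $j\in B$, in turn with $1$ or $2$. This gives
\[
(w^B_\bk)^+\le C\prod_{j\in B}k_j(\gamma^+)^{-k_j}\qquad\text{when $k_j\le2e$ for all $j\in A$}.
\]
These coefficients determine the dependence on $z_A$. The same comparison applies to $c_{k,l}$, and to $u_k=\sum_m\tau_m\xi_{m-1,k}$ starting from $u_0=S$ and $u_1$. \qed

This proves (i). Under the assumption of (iii), we may take all the majorants at $(t',|\bt|)$. As $R-t\succeq0$, this makes $\gamma^+$ strictly larger than $|\gamma|$, and the continuation in (iii) follows.

\begin{lemma}\label{summ}
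Under the assumptions of Theorem~\ref{main}, the sums
\[
\sum_{q\in\mathbb Z}r_{q,s}^+(\gamma^+)^q,\qquad\sum_{i\in\mathbb Z}H_i^+(\gamma^+)^i,\qquad\sum_{k\ge1}\beta_{k_1,k}^+(\gamma^+)^k
\]
are finite, and $|P|<1$ on $\mathbb U$. The holomorphic parts of all forms in the integrand of \eqref{TR} converge absolutely on $\mathbb U$.
\end{lemma}
\proof Fix $s$. In \eqref{linear} and \eqref{rec}, keep only $k=k_1\in\{s+2,s+3\}$ and $i,q\ge0$. Then $\beta_{k_1,k}\succeq1$, and $\kappa\ge1$ for one of the two values of $k$. Hence
\[
\sum_{i,q\ge0}H_i^+\,r_{q,s}^+\,(\gamma^+)^{i+q}<\infty
\]
in every stable topology below $(g,n)$. Negative $i$ and $q$ are handled by symmetry. Since $H_0\succeq1$, the first sum is finite.

One of $(1,1)$ and $(0,3)$ is below $(g,n)$. In the first case $r_{0,2}\succeq R$. In the second, $r_{0,0}\succeq2R$ for $k_2=k_3=1$. So the second sum is finite. It is the geometric series of ratio $\sum_kku_k^+(\gamma^+)^{k-1}$, which is therefore less than $1$. This ratio bounds $|P|$ on $\mathbb U$, and it shows that $y$ converges there.

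The holomorphic parts of $\varpi_{n+1}^{g-1}$ in its first two variables are dominated by the $r_{q,s}$ with $s\le2e$. If $\varpi_{n'}^f$ occurs in a product in $E$, then $(f,n'+1)$ is stable and below $(g,n)$. The series $E$ of that topology contains $z\,\varpi_{n'}^f(\cz)$, from a cylinder with spectator exponent $1$. So the holomorphic part of $\varpi_{n'}^f$ is summable too. These two arguments cover $c$, through $(1,1)$ or $(0,3)$, and the third sum is finite. \qed

\subsection{Existence and value of the residue}\label{S53}

We now prove (ii). Every term of \eqref{linear} is $\preceq w_{k_1}$, so $\Phi_{k_1}$ converges. The bracket in \eqref{TR} equals $-E\,(\dd z/z)^2$. By Lemma~\ref{disc}, $\omega_1^0(z)-\omega_1^0(\cz)=-\delta^2(1-P)\,\dd z/z$. The coefficient of $z_1^{-k_1}\dd z_1/z_1$ in the integrand is therefore $\phi\,\dd z/z$, with
\[
\phi=\frac12\sum_{k\ge1}\beta_{k_1,k}\,(z^k-\cz^k)\,H\delta^{-2}E.
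\]
By Lemma~\ref{summ} we may multiply out the series on $\mathbb U\setminus\{\pm\gamma\}$. We obtain $\phi=\sum_{k\ge1,\,j\in\mathbb Z}\phi_{k,j}$, where
\[
\phi_{k,j}=\frac{\zeta^k-\zeta^{-k}}{2(\zeta-\zeta^{-1})^2}\,\zeta^jF_{k,j},\qquad F_{k,j}=\gamma^{k+j-2}\beta_{k_1,k}\sum_{i+q=j}H_ir_q\ \in\ \mathbb C\oplus\mathcal V_e.
\]
Note that $F_{k,-j}=F_{k,j}$. Write $F_{k,j}=\sum_sF_{k,j,s}\zeta^{-s}$. Equations \eqref{linear} and \eqref{rec} have non-negative terms, and $w_{k_1}$ converges. They give
\begin{equation}\label{mass}
w_{k_1}-\Phi_{k_1}=\sum_{k,j,s}F_{k,j,s}\,\kappa(k,j-s),\qquad\sum_{k,j,s}|F_{k,j,s}|\,\kappa(k,j-s)<\infty.
\end{equation}
By \eqref{kappa} and \eqref{resid}, the residues of $\phi_{k,j}\,\dd\zeta/\zeta$ at $\pm1$ add up to
\[
\frac12\sum_sF_{k,j,s}\big(\kappa(k,j-s)+\kappa(k,-j-s)\big).
\]
The sum of these numbers over $k,j$ is $w_{k_1}-\Phi_{k_1}$. It remains to show that $\phi$ has a residue, and that it can be taken term by term.

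The combination $\phi_{k,j}(\zeta)+\phi_{k,j}(-\zeta)$ involves only the part of $F_{k,j}$ with $s\equiv k+j$ mod $2$. Write this part as $\sum_{a=0}^eF_{k,j}^{[a]}\varepsilon_a^\pm$, where the sign is $(-1)^{k+j}$, $\varepsilon_0^+=1$, and there is no term $\varepsilon_0^-$. We claim that
\begin{equation}\label{key}
\sum_{k,j}\ \sum_{a=0}^e\big|F_{k,j}^{[a]}\big|\;k\,(k+|j|)^{2a}<\infty.
\end{equation}

Let $\mathsf q(s)=\sum\mathsf q_ls^l$ be a polynomial of degree less than $2e$. For $\nu\ge\nu_0(e)$,
\[
\sum_l|\mathsf q_l|\,\nu^{l+1}\le C\sum|\mathsf q(s)|,
\]
where the right-hand sum is over the integers $1\le s\le\nu/2$ of a given parity. Indeed, after rescaling $s$ by $\nu$, it is a Riemann sum for an $L^1$ norm. These Riemann sums converge uniformly on the unit sphere of a finite-dimensional space.

Apply this to $\mathsf q(s)=F_{k,j,s}$ with $s\equiv k+j$. For $a\ge1$, the coefficient $F^{[a]}_{k,j}$ is a fixed linear combination of the $\mathsf q_l$ with $l\ge2a-1$. For $k+j$ even, $F_{k,j}^{[0]}=F_{k,j,0}$. Take $j\ge0$ and $\nu=k+j\geq\nu_0$. Then $\kappa(k,j-s)\ge k/4$ for all $s\le\nu/2$ with $s\equiv\nu$, so
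\[
k\sum_a\big|F_{k,j}^{[a]}\big|\,\nu^{2a}\le C\sum_s|F_{k,j,s}|\,\kappa(k,j-s).
\]
Only finitely many pairs have $k+|j|<\nu_0$, and negative $j$ follow by symmetry. Thus \eqref{mass} implies \eqref{key}.

Finally put $\zeta=e^{\ii\theta}$ with $|\theta|\le1$. There are real-analytic functions $\psi_a^\pm$, independent of $k$ and $j$, such that
\[
\phi_{k,j}(\zeta)+\phi_{k,j}(-\zeta)=\sum_a\theta^{-2a-1}\,F_{k,j}^{[a]}\,\psi_a^\pm(\theta)\int_{j-k}^{j+k}e^{\ii v\theta}\,\dd v.
\]
The $C^{2a}$ norm of the integral is $O(k(k+|j|)^{2a})$. By \eqref{key}, the series multiplying $\theta^{-2a-1}$ converges in $C^{2a}[-1,1]$. Taylor's formula to order $2a$ gives the expansion required in Definition~\ref{defres}, and its coefficients are computed term by term. This proves (ii).

In case (iii), the integrand is jointly holomorphic for large $z_1,z_I$ and $z$ on small circles around $\pm\gamma$. The usual residues then commute with the expansion at $\infty$, and (ii) gives \eqref{TR}. Theorem~\ref{main} is proved. \qed

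\subsection{Weights which are not tame}\label{S54}

Take only discs of even perimeter, with $t^0_m=\epsilon\,2^{-m}e^{-\sqrt m}$. Then $S=0$ and $R=t+F(R)$, where $F(R)=\sum_mt_m^0\binom{m-1}{m/2}R^{m/2}$. For small $\epsilon>0$ we have $F'(1)<1$. Choose $t=1-F(1)>0$. The least positive solution is $R=1$, and this is the sum of the series $R$.

For small $\epsilon$ we also have $P(1)<1$. The sequence $(u_k)$ has finite moments of all orders, hence so does $(H_i)$. Here $c=0$ and $V=0$, and only finitely many $r_q$ are non-zero for given spectators. Induction with \eqref{rec} shows that every $W_n^g$ converges. So \eqref{TR} holds in all topologies.

On the other hand, $U(x)$ is bounded on $[-2,2]$ and singular at the endpoint $x=2$ of the cut, by Pringsheim's theorem. The weights are therefore not tame. Since $y(z)+y(\cz)=x-U(x)$, the form $\omega_1^0$ has no meromorphic continuation through $z=1$.

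\section{The domain of convergence}\label{S6}

\subsection{A criterion}

From now on $\bt\ge0$ is fixed and $t>0$ varies. Let $t_c^{g,n}$ be the supremum of the $t$ for which $W_n^g$ converges. We call $\bt$ \emph{non-degenerate} in the following two cases:
\begin{itemize}
\item $S\not\equiv0$, for instance because some disc of odd perimeter has a non-zero weight. We then set $k_*=1$.
\item All cells of non-zero weight have only even perimeters. We then set $k_*=2$.
\end{itemize}
Put $b=S+2\gamma$, and
\[
\mu=1-P(\gamma),\qquad\lambda=1-\|\mathcal O\|_{\ell^2\to\ell^2},\qquad\mathcal O=\mathsf D^{1/2}Q\,\mathsf D^{1/2}.
\]

\begin{theorem}\label{domain}
Let $\bt\geq0$ be non-degenerate, $g\ge0$ and $n\ge1$. Then $t<t_c^{g,n}$ if and only if the following three conditions hold at $t$.

(a) The series $G_\ell,R,S$ converge, and there are $\rho>b$ and $\eta>0$ such that, for all $h\le g$,
\[
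\mathcal T^h:=\sum_{d\ge1}\frac1{d!}\sum_{m_1,\dots,m_d}t^h_{m_1,\dots,m_d}\prod_{i=1}^d\frac{G_{m_i}+\eta\rho^{m_i}}{m_i}<\infty.
\]

(b) $\mu>0$.

(c) $\lambda>0$.

\noindent In particular $t_c^{g,n}$ does not depend on $n$. It does not depend on $g$ either if, in each positive genus, only finitely many cells have a non-zero weight.
\end{theorem}

Some parity condition is necessary. If $t^0_{1,1}$ is the only non-zero weight, then $W_1^0$ always converges, whereas $G^0_{1,1}=t/(1-t\,t^0_{1,1})$.

We prepare the proof with four observations.

\emph{Coefficients of $x^m$.} For $m\in k_*\mathbb N$ and $k\geq0$,
\begin{equation}\label{xi0}
\gamma^k\xi_{m,k}\le C\xi_{m,0},\qquad\text{hence}\qquad b^m\le C(2m+1)\,\xi_{m,0}.
\end{equation}
If $k_*=2$, this is \eqref{mono}. If $S>0$, use also $\gamma\xi_{m+1,1}\le S\gamma\xi_{m,1}+2\gamma\xi_{m,0}$ and $\xi_{m+1,0}=2R\xi_{m,1}+S\xi_{m,0}$.

\emph{Variation of the disc.} Vary $t$ and the $\tau_m$, and differentiate $y(z)+y(\cz)=x-U(x)$ at fixed $x$. The function $\dot w=\delta\dot W_1^0$ is a series in $1/z$ with constant term $\dot t$, and $\dot w(z)-\dot w(\cz)=-\delta\dot U$. This determines $\dot w$, and yields the classical formula
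\begin{equation}\label{var}
\dot G_\ell=\dot t\,\xi_{\ell,0}+\sum_mG^\circ_{\ell,m}\frac{\dot\tau_m}m,\qquad G^\circ_{\ell,m}=\sum_kkR^k\xi_{\ell,k}\xi_{m,k}.
\end{equation}
Now let the dot denote $\partial_t$ at fixed $\bt$, so that $\dot\tau_m=\sum_{m'}\tau_{m,m'}\dot G_{m'}/m'$. By \eqref{var} and \eqref{cyl},
\begin{equation}\label{Xi}
\dot G=\sum_{j\ge0}\Xi^j\xi_{\cdot,0},\qquad G^0_{\cdot,m}=\sum_{j\ge0}\Xi^jG^\circ_{\cdot,m},\qquad\text{where }\Xi_{\ell,m'}=\sum_mG^\circ_{\ell,m}\frac{\tau_{m,m'}}{mm'}.
\end{equation}

\emph{Variation of $R$ and $S$.} Put $\alpha=[z^0]U'(x)$ and $\alpha'=[z^1]U'(x)$. From $U'(x)\delta=\sum ku_k(z^k-\cz^k)$ we get $P(\gamma)=\alpha+\gamma\alpha'$. At fixed $\tau$, the Jacobian of $(S,R)\mapsto(u_0,Ru_1)$ is $\left(\begin{smallmatrix}\alpha&\alpha'\\R\alpha'&\alpha\end{smallmatrix}\right)$, with eigenvalues $\alpha\pm\gamma\alpha'$. Differentiating \eqref{RS} gives
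\begin{equation}\label{dRS}
\gamma\dot S+\dot R=P(\gamma)\,(\gamma\dot S+\dot R)+1+\sum_m\dot\tau_m\,(\gamma\xi_{m-1,0}+R\xi_{m-1,1}).
\end{equation}

\emph{Consequences of (a).} Expand $\mathcal T^h$ in powers of $\eta$. We see that the sum over cells of genus $h\le g$ remains finite when a fixed number of boundaries carry the weight $\rho^m$ and the others carry $G_m$. In particular $U$ is holomorphic for $|x|<\rho$, and $\sum\tau_{m,m'}\rho^{m+m'}/(mm')<\infty$. Choose $\Lambda>1$ with $S+\gamma(\Lambda+\Lambda^{-1})<\rho$. Then $\gamma^k\xi_{m,k}\le\rho^m\Lambda^{-k}$. So the entries of $\mathcal O$ decay exponentially, and $\mathcal O$ is compact.

\medskip
\noindent\textbf{Proof of Theorem~\ref{domain}.} \emph{Necessity.} Suppose that $W_n^g$ converges at $t'>t$, and let $t<t''<t'$. By Lemma~\ref{descent}, $W_1^h$ converges at $t'$ for $h\le g$. Thus $\dot G$ converges on $(0,t')$. So do $R$ and $S$, because $\dot G_1\succeq S$ and $\dot G_2\succeq2R$. Their derivatives are finite at $t$, and \eqref{dRS} gives (b).

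Choose $b(t)<\rho<b(t'')$. By \eqref{Xi} and \eqref{xi0}, there is $\eta>0$ such that, for $m\in k_*\mathbb N$,
\[
G_m(t')-G_m(t)\ge(t'-t'')\,\xi_{m,0}(t'')\ge\eta\rho^m.
\]
Equation \eqref{SD} with $\ell=2$ gives $G_2^h\succeq\sum_mG_mU^h_{m;\emptyset}$. Hence $\mathcal T^h\le G_2^h(t')$, which is (a).

The columns of $\Xi$ vanish outside $k_*\mathbb N$. For $\ell\in k_*\mathbb N$, \eqref{xi0} gives $G^\circ_{\ell,m}\le C_m\xi_{\ell,0}$. So \eqref{Xi} shows that $W_2^0$ converges at $t$. Equivalently, $\sum_j\mathcal O^j$ has finite entries. If $\|\mathcal O\|\ge1$, this compact symmetric operator has a unit eigenvector $\psi$ with eigenvalue of modulus at least $1$. Then $(\mathcal O^{2j})_{k,k}\ge\psi_k^2$ for all $j$, a contradiction. This proves (c).

\emph{The conditions are open in $t$.} Let $\mathcal X$ be the space of sequences with finite norm $\sup_m|X_m|\rho^{-m}$. We have $G_m=\frac1{2\ii\pi}\oint_{\mathbb U}x^my\,\dd x$, so $G_m\le Cb^m$ and $G\in\mathcal X$.

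For $(t_1,X)$ near $(t,G)$ in $\mathbb C\times\mathcal X$, replace $G$ by $X$ in the definition of $\tau_m$. By (a), the resulting $U$ depends holomorphically on $X$. By (b), \eqref{RS} has a locally unique solution, holomorphic in $(t_1,X)$. The contour integral above then defines a holomorphic map $\Psi(t_1,X)\in\mathcal X$. By \eqref{var}, its differential in $X$ at $(t,G)$ is $\Xi$.

Put $\mathcal A_{m,k}=\sqrt k\,\gamma^k\xi_{m,k}$ and $\mathcal B_{k,m'}=\sum_m\mathcal A_{m,k}\tau_{m,m'}/(mm')$. These define bounded operators $\mathcal A:\ell^2\to\mathcal X$ and $\mathcal B:\mathcal X\to\ell^2$, with $\Xi=\mathcal A\mathcal B$ and $\mathcal O=\mathcal B\mathcal A$. By (c), $1-\Xi$ is invertible. So $X=\Psi(t_1,X)$ has a locally unique solution, holomorphic in a disc around $t$.

As $t_1\uparrow t$, the bound $G_m(t_1)\le Cb^m$ gives $G(t_1)\to G(t)$ in $\mathcal X$. The holomorphic solution therefore continues the series $G_m,R,S$. By Pringsheim's theorem, they all converge on a common interval beyond $t$. Conditions (a), (b) and (c) persist by continuity, with $\eta/2$ in place of $\eta$.

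\emph{Sufficiency.} We show by induction on $2f-2+n'$ that $W_{n'}^f$, for $f\le g$, converges on the open set where (a), (b) and (c) hold. For cylinders this follows from (c). In a stable topology, the lower ones converge at some $t'>t$. Apply Lemma~\ref{holo} with the majorants at $t'$. For $\Lambda>1$ close to $1$, it gives
\[
\gamma^{q-s}r_{q,s}\le C(1+s)^{2e}\Lambda^{-|q|},\qquad\gamma^k\beta_{k_1,k}\le C\Lambda^{-k}.
\]
Also $\gamma^iH_i\le C\Lambda^{-|i|}$, since $P(\gamma\Lambda)<1$. As $\kappa(k,i+q-s)$ is at most $k$ and vanishes for $s\ge k+i+q$, the sum $\sum_k\beta_{k_1,k}\pp_k$ is finite.

By Cauchy's formula on $|z_j|=\gamma\Lambda$, the lower correlators satisfy $G_{m_1,m_2,\dots}\le C\rho^{m_1+m_2+\cdots}$. By \eqref{euler}, the factors of $V$ other than discs can be arranged in only finitely many ways. So (a) gives $\sum_mV_m\rho^m/m<\infty$, and $\Phi_{k_1}\le\sum_mG^0_{k_1,m}V_m/m$ is finite. This completes the induction. Since the set is open, each of its points satisfies $t<t_c^{g,n}$. \qed

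\subsection{Growth at the boundary}

\begin{theorem}\label{growth}
Let $\bt\ge0$ be non-degenerate, with finitely many non-zero weights. Assume that some planar cell of non-zero weight has a perimeter at least $3$, and that the common radius $t_c$ is positive. Then $t_c<\infty$. As $t\uparrow t_c$, $\mu$ and $\lambda$ have limits $\mu_c$ and $\lambda_c$, and at least one of them is $0$. For stable $(g,n)$ and $\ell_1,\dots,\ell_n\in k_*\mathbb N$,
\[
G^g_{\ell_1,\dots,\ell_n}\ \asymp\ Y_n^g:=\lambda^{-n}\mu^{-(2g-2+n)}\,\Theta^{3g-3+n}\ \asymp\ (t_c-t)^{-n-\varsigma(g-1)},\qquad\Theta=\lambda^{-1}+\mu^{-1}.
\]
Here $\varsigma=\frac52$ if $\mu_c=0<\lambda_c$, $\varsigma=\frac32$ if $\lambda_c=0<\mu_c$, and $\varsigma=\frac53$ if $\mu_c=\lambda_c=0$.
\end{theorem}

The notations $\asymp$ and $\lesssim$ refer to $t_c/2\le t<t_c$, with constants depending on $\bt$, $(g,n)$ and the $\ell_i$. For these weights, all stable $W_n^g$ thus diverge at $t_c$.

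\medskip
\proof Let $M$ be the largest perimeter of a cell. By \eqref{Xi}, $G_m>0$ for $m\in k_*\mathbb N$. So $\tau_m>0$ for some $m\ge3$, and $u_{k_*+1}>0$. By \eqref{mono}, $1>P(\gamma)\ge\tau_mb^{m-2}/(2m-3)$. Hence $b$ is bounded on $(0,t_c)$, and $t_c<\infty$ because $R\ge t$. On $\mathbb U$ we have $|y|\le2\gamma$, so each $G_m$ is bounded too. Condition (a) therefore holds at $t_c$, and Theorem~\ref{domain} forces $\mu_c\lambda_c=0$.

By monotonicity, each of $\gamma$, $S$, $G_m$ and $\tau_{m,m'}$ is either identically zero or $\asymp1$. A hat will denote coefficients taken in the variables $\zeta_j$ instead of $z_j$.

\emph{Step 1: the two kernels.} We have $\hat c_{k,l}=\sqrt{kl}\sum_{j\ge1}(\mathcal O^j)_{k,l}$, which vanishes unless $k,l\le M$. If $\mathcal O\neq0$, a non-negative unit Perron vector $\psi$ satisfies $\psi_k\lesssim\psi_{k_*}$. Indeed $\xi_{m,k}\lesssim\xi_{m,k_*}$ for $m\in k_*\mathbb N$, $m\le M$. Summing the even powers of $\mathcal O$ for the lower bound, we get in all cases
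\begin{equation}\label{cest}
\hat c_{k,l}\lesssim\lambda^{-1},\qquad1+\hat c_{k_*,k_*}\gtrsim\lambda^{-1}.
\end{equation}

Next, $\hat H_i=\sum_j(1-\mu)^j\,\mathrm{Prob}(X_j=i)$, where $X_j$ is the random walk with step law $\hat P/P(\gamma)$. It is symmetric, lives on $k_*\mathbb Z$, and has bounded steps. It makes the step $k_*$ with probability $\gtrsim1$. Put $\{v\}=1+\sqrt\mu\,|v|$. For every $D$,
\begin{equation}\label{Hest}
\sum_i\hat H_i\{i\}^D\lesssim\mu^{-1},\qquad\sum_{i\ge4\mu^{-1/2}}\hat H_i\gtrsim\mu^{-1}.
\end{equation}
The first bound follows from $\mathbb E|X_j|^D\lesssim j^{D/2}$. For the second, apply the Paley--Zygmund inequality to $X_j^2$ for $C/\mu\le j\le2C/\mu$, with $C$ large. Since $\hat H_{i+k_*}\gtrsim\hat H_i$, the second bound holds on each parity class meeting $k_*\mathbb Z$.

Let $\Sigma(v)$ be the sum of the coefficients of $\zeta^j$ in $E$ over $j\geq-v$. By \eqref{rec},
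\begin{equation}\label{pup}
\hat\pp_k\lesssim k\sum_i\hat H_i\,\Sigma(k+|i|).
\end{equation}
Let $\Sigma_*$ be the same sum restricted to $j\in k_*\mathbb Z$. Since $\kappa(k,j)\ge k/2$ when $j\ge0$ and $k+j$ is even,
\begin{equation}\label{plow}
\hat\pp_k\gtrsim k\,\mu^{-1}\,\Sigma_*(4\mu^{-1/2})\qquad\text{for }k\in k_*\mathbb N.
\end{equation}

\emph{Step 2: upper bound.} We prove by induction that, uniformly in $\bk$,
\[
\hat w^g_\bk\lesssim Y_n^g\prod_j\varphi(k_j),\qquad\varphi(k)=\mathbf 1_{k\le M}+\lambda k\{k\}^D,
\]
where $D$ depends on $(g,n)$ and may grow from line to line. The holomorphic parts of stable factors have exponents at most $M$. Each argument $z$ or $\cz$ of a stable factor thus contributes to $\Sigma(v)$ at most $\sum_{s\le v+M}\varphi(s)\lesssim\lambda\Theta\{v\}^D$. A cylinder with spectator exponent $k_j$ has total mass $\lesssim\lambda^{-1}\varphi(k_j)$, and it shifts $v$ by at most $k_j+M$. Hence each term of $\Sigma(v)$ is $\lesssim\{v\}^D\prod_{j\in I}\varphi(k_j)$ times one of
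\begin{equation}\label{list}
(\lambda\Theta)^2Y_{n+1}^{g-1},\qquad(\lambda\Theta)^2Y^f_{|J|+1}Y^{g-f}_{n-|J|},\qquad\Theta\,Y^g_{n-1},\qquad\lambda^{-2},\qquad\Theta.
\end{equation}
The last two occur in topologies $(0,3)$ and $(1,1)$ respectively. Each quantity in \eqref{list} equals $\lambda\mu Y_n^g$. By \eqref{pup} and \eqref{Hest}, $\hat\pp_k\lesssim\lambda k\{k\}^DY_n^g\prod_{j\in I}\varphi(k_j)$. By \eqref{cest}, $\sum_k\beta_{k_1,k}\pp_k$ obeys the required bound.

The term $\Phi_{k_1}$ vanishes for $k_1>M$. Consider a term of $V$ with $n'$ cylinders ending on a spectator and $n''$ cylinders having both ends on the cell. Let its stable factors have topologies $(f_i,n_i)$, and let them be attached to the cell by $n'''$ boundaries. Apart from $\prod_{j\in I}\varphi(k_j)$, its contribution to $\hat\Phi$ is
\[
\lesssim\lambda^{-1-n'-n''}\prod_iY_{n_i}^{f_i}=\lambda^{-n}\,\lambda^{-n''-n'''}\,\mu^{-\sum(2f_i-2+n_i)}\,\Theta^{\sum(3f_i-3+n_i)}.
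\]
This is at most $Y_n^g$. To see it, use $\lambda^{-1}\le\Theta$, equation \eqref{euler}, and the identity
\[
n''+n'''+\sum_i(3f_i-3+n_i)=(3g-3+n)-(3h-3+d'),
\]
in which $3h-3+d'\ge0$.

\emph{Step 3: lower bound.} Take all spectator exponents equal to $k_*$. We prove by induction that $\hat\pp_k\gtrsim\lambda kY_n^g$ for $k\in k_*\mathbb N$. By \eqref{linear} and \eqref{cest}, this implies $\hat w_{k_*}\gtrsim Y_n^g$. It follows that the $\hat w_s$ with $s\in k_*\mathbb N$ and $s\le2\mu^{-1/2}$ have total mass $\gtrsim(1+\lambda/\mu)Y_n^g=\lambda\Theta Y_n^g$. A cylinder has mass $\gtrsim\lambda^{-1}$ on the exponents $\pm k_*$.

Now keep a single term of $E$. For $n\ge2$, take the product of a cylinder with the topology $(g,n-1)$. For $n=1$ and $g\ge2$, take the product of the topologies $(g-1,1)$ and $(1,1)$. For $(1,1)$, take $R\delta^{-2}+c(z,\cz)$. In each case $\Sigma_*(4\mu^{-1/2})$ is bounded below by the corresponding entry of \eqref{list}, which is $\lambda\mu Y_n^g$. Then \eqref{plow} closes the induction. With Step 2 and \eqref{basis}, we obtain $G^g_{\ell_1,\dots,\ell_n}\asymp Y_n^g$.

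\emph{Step 4: dependence on $t$.} For $m\in k_*\mathbb N$ with $m\le M$, we have $\xi_{m,0}\asymp G^\circ_{m,k_*}\asymp1$. By \eqref{Xi} and \eqref{cest}, $\dot G_m\asymp G^0_{m,k_*}\asymp\lambda^{-1}$. Either some $\dot\tau_m$ is $\asymp\lambda^{-1}$, or $\mathcal O=0$ and $\lambda=1$. In both cases \eqref{dRS} gives $\gamma\dot S+\dot R\asymp(\lambda\mu)^{-1}$. If $k_*=2$ then $\dot S=0$. If $k_*=1$ then $\dot R\ge R\alpha'\dot S$, with $\alpha'\gtrsim1$. Hence $\dot\gamma\asymp(\lambda\mu)^{-1}$, while $\dot S$ and $\dot G_m$ are $\lesssim(\lambda\mu)^{-1}$.

Now $P(\gamma)$ and the entries of $\mathcal O$ are polynomials in $\gamma,S,G_m$ with non-negative coefficients. Each non-zero one contains a non-zero monomial divisible by $\gamma$. Their logarithmic derivatives are therefore $\asymp(\lambda\mu)^{-1}$. Put $\sigma(t)=\int_t^{t_c}(\lambda\mu)^{-1}$. Integrating, and using the monotonicity of the Perron eigenvalue in the entries, we find
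\[
\mu\asymp\mu_c+\sigma,\qquad\lambda\asymp\lambda_c+\sigma,\qquad t_c-t\asymp\int_0^\sigma(\mu_c+v)(\lambda_c+v)\,\dd v.
\]
So $t_c-t\asymp\sigma^2$ if exactly one of $\mu_c,\lambda_c$ vanishes, and $t_c-t\asymp\sigma^3$ if both do. Substituting in $Y_n^g$ gives the three values of $\varsigma$. \qed

All three cases occur in the model of \cite{DDSW}. Take $t^0_4=u>0$ and $t^0_{2,2}=2$, with all other weights zero. Lemma~\ref{disc} gives $\tau_2=G_2=tR-uR^3$, and then
\[
t=\frac{R-3uR^2+uR^4}{1+R^2},\qquad\mu=\frac{1-6uR-2uR^3}{1+R^2},\qquad\lambda=1-R^2.
\]
Thus $\varsigma=\frac52$ for $u>\frac18$, $\varsigma=\frac32$ for $u<\frac18$, and $\varsigma=\frac53$ for $u=\frac18$. In the last case $t_c=\frac38$. After rescaling the vertex weight to $1$, this is the dual critical point $(\frac3{64},\frac9{64})$ of \cite{DG}.

\end{document}
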